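\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Log}{Log}
\newcommand{\R}{\mathbb R}
\newcommand{\FT}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\bK}{\overline K}
\newcommand{\tK}{\widetilde K}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle_J}

\begin{document}

\title{An elementary proof of adaptive and robust estimation\\ for discretely observed compound Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coca (2018) showed that the spectral estimator of the L\'evy density of a compound Poisson process, tuned by Lepski\u{\i}'s method, attains the minimax rate over Besov balls in every $L^p(\R)$, $p\in[1,\infty]$, for any bounded sampling interval. We give a short proof for the same estimator, with thresholds and leading constants that are no larger. The estimator is expanded in a single sum of independent centred measures. Its analysis then needs only the Efron--Stein inequality and the moment generating function of a real-valued sum. Talagrand's inequality, entropy bounds and operator interpolation are not used. The proof also removes the Vapnik--\v{C}ervonenkis condition on the kernel and the lower bound on the intensity, and replaces the logarithmic moment by tightness.
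\end{abstract}

\noindent\textit{Key words: adaptive estimation, compound Poisson process, decompounding, Efron--Stein inequality, Lepski\u{\i}'s method}

\noindent\textit{MSC subject classification}: Primary: 62G07; Secondary: 60G51, 62G20, 62M05.

\section{Introduction}

\subsection{The statistical inverse problem}

Let $Y$ be a compound Poisson process with intensity $\lambda>0$ and jump density $\mu$, both unknown. We wish to recover its L\'evy density $\nu=\lambda\mu$ from the increments $Z_k=Y_{k\Delta}-Y_{(k-1)\Delta}$, $k=1,\dots,n$. These are independent and, with $a=\lambda\Delta$, have the law
\begin{equation}\label{eq:P}
P=e^{-a}\sum_{i\ge0}\frac{a^i}{i!}\mu^{*i},\qquad \mu^{*0}=\delta_0 .
\end{equation}
The Fourier transform of $e^aP$ is $e^{\Delta\FT\nu}$. The spectral estimator inverts this relation: it takes the logarithm of a normalised empirical characteristic function and smooths the result with a band-limited kernel.

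\subsection{Our result and related literature}

Buchmann and Gr\"ubel \cite{BG} estimated the jump distribution function, and van Es, Gugushvili and Spreij \cite{EGS} the jump density, for fixed $\Delta$. Adaptive estimators for $\Delta\to0$ were given in \cite{D,CDG}. For quadratic losses at low or arbitrary frequency, see Kappus \cite{K} and Duval and Kappus \cite{DK}.

Coca \cite{C} treated all losses $L^p(\R)$ and all bounded sequences $\Delta=\Delta_n$ with $T=n\Delta\to\infty$. His main result, Theorem~2.6, says that Lepski\u{\i}'s method \cite{L} attains the rate
\[
\varepsilon_T=T^{-s/(2s+1)}\quad(p<\infty),\qquad \varepsilon_T=(T/\log T)^{-s/(2s+1)}\quad(p=\infty),
\]
without knowledge of the smoothness $s$. His Theorem~2.4 is the non-adaptive version. We know of no other proof of these results.

We reprove both under weaker assumptions and use no result of \cite{C}. Remark~\ref{rem:compare} compares the statements, including the constants. The estimator, its splitting into a linear term and a quadratic remainder, and the use of the atom of $P$ at zero to obtain robustness in $\Delta$ are taken from \cite{C}. The auxiliary Theorem~2.9 of \cite{C}, on the empirical characteristic function, is neither needed nor reproved. For minimax lower bounds see \cite{D} and \cite[Section~2.4.1]{C}.

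\subsection{Adaptation in $L^p(\R)$ without empirical process theory}

The proof in \cite{C} conditions on the number of non-zero increments and imports risk bounds from i.i.d.\ density estimation. It applies Talagrand's inequality to the linear term. For the remainder it combines a maximal inequality, a second use of Talagrand's inequality and Riesz--Thorin interpolation. It then bounds the probability of selecting each level and the loss on that event. We replace these steps as follows.

First, the errors made in estimating $\lambda$ and $P$ combine exactly into one centred i.i.d.\ sum $S$; see \eqref{eq:identity}. No conditioning is needed, and neither is a separate study of the estimator of $\lambda$.

Second, the error of Lepski\u{\i}'s estimator is bounded pathwise by the oracle rate plus a multiple of the largest excess of the stochastic errors over their majorants. This way of arguing follows Goldenshluger and Lepski \cite{GL}. For $p<\infty$ a variance bound is enough to control the excess, provided it is applied to the $p$-th power of the norm. At level $J$ that power has normalised variance $O(2^{-J})$, while the error grows only like $2^{J/2}$, so the product is summable. Devroye \cite{De87} used the Efron--Stein inequality for the $L^1$ error of kernel estimators, and Cs\"org\H{o} and Horv\'ath \cite{CH} proved central limit theorems for such $p$-th powers. For $p=\infty$, band-limitedness turns the supremum into an integral.

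Third, uniform control in the frequency is needed only to define and expand the logarithm, and fixed accuracy suffices for that. A grid argument gives it without moments, as in \cite{CT,De94}. The remainder is then bounded by an average over frequencies, as in \cite{EGS} for pointwise risk. Thus the finer estimates are needed only at one frequency at a time.

\subsection{Outline}

Section~\ref{sec:main} states the two risk bounds and the estimate of the stochastic error, Theorem~\ref{thm:stoch}, on which they rest. Section~\ref{sec:prep} contains preparatory results. Sections~\ref{sec:pf1} and~\ref{sec:pf2} deduce the risk bounds from Theorem~\ref{thm:stoch}, which is proved in Section~\ref{sec:pf3}.

\section{Main results}\label{sec:main}

\subsection{Setting and definitions}

Fix $p\in[1,\infty]$ and $s>0$. Assume $\Delta=\Delta_n\le\bar\Delta<\infty$ and $T=n\Delta\to\infty$. When $p<2$, put $\kappa=1/p-1/2$. For a finite signed measure $Q$, write $Qf=\int f\,dQ$ and $\FT Q(\xi)=Qe^{-\imath\xi\cdot}$. Densities are identified with measures.

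Let $\norm{f}_{r,\alpha}=\norm{(1+|\cdot|)^\alpha f}_r$, using total variation when $r=1$ and $f$ is a measure. The weight is submultiplicative, so Young's inequality holds in the form $\norm{f*Q}_{r,\alpha}\le\norm{f}_{r,\alpha}\norm{Q}_{1,\alpha}$. For a real level $J\ge0$, put
\[
\sigma_J=\sqrt{\frac{2^J\Lambda_J}{T}},\qquad
\Lambda_J=\begin{cases}1,&p<\infty,\\ 1+J+\log T,&p=\infty.\end{cases}
\]

\subsection{Function spaces and Calder\'on--Zygmund operators}

\noindent\textbf{Condition.} The measurable kernel $K:\R^2\to\R$ satisfies:
\begin{enumerate}
\item $\int K(x,x+y)\,dy=1$ and $\int K(x,x+y)y^k\,dy=0$ for all $x$ and all integers $k\ge1$;
\item $|K(x,y)|\le\bK(x-y)$, where $\bK$ is even and $(1+|\cdot|)^k\bK$ is bounded for every $k$;
\item for some $\Xi>0$ and all $x$, $\FT[K(x,\cdot)]$ vanishes outside $[-\Xi,\Xi]$.
\end{enumerate}
These follow from Conditions 1, 2 and 4 of \cite{C}. They cover flat-top convolution kernels and Meyer wavelet projections. We take $K(x,\cdot)$ continuous.\footnote{A continuous version exists by Fourier inversion. It obeys Condition~2 at the Lebesgue points of $\bK$, hence everywhere after changing $\bK$ on a null set. This affects neither the estimator nor the constants.}

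Set $K_J(x,y)=2^JK(2^Jx,2^Jy)$, $K_JQ(x)=\int K_J(x,y)Q(dy)$ and $\bK_J=2^J\bK(2^J\cdot)$. Then $|K_JQ|\le\bK_J*|Q|$, so $K_J$ has norm at most $\norm{\bK}_1$ on every $L^r(\R)$. We use two standard facts about the Besov space $B^s_{p,\infty}(\R)$. It embeds continuously in $L^p(\R)$, and under Conditions 1 and 2 there is a constant $C^{(B)}=C^{(B)}(s,K)$ such that
\begin{equation}\label{eq:approx}
\norm{K_Jf-f}_p\le C^{(B)}\norm{f}_{B^s_{p,\infty}}2^{-Js},\qquad J\ge0.
\end{equation}
See \cite[Proposition~4.3.8]{GN}. This is the constant called $C^{(B)}$ in \cite{C}.

For $f$ bounded on $I_J=[-2^J\Xi,2^J\Xi]$, define
\[
\tK_Jf(x)=\frac1{2\pi}\int_{I_J}f(\xi)\,\overline{\FT[K_J(x,\cdot)](\xi)}\,d\xi .
\]
By Fubini's theorem and Fourier inversion,
\begin{equation}\label{eq:tK}
\tK_Jf=K_J\FT^{-1}[f\one_{I_J}],\qquad \tK_J\FT Q=K_JQ .
\end{equation}

\subsection{Assumptions and the estimator}

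\subsubsection{Assumptions}

Throughout, $\cV$ is a non-empty class of L\'evy densities $\nu=\lambda\mu$ such that:
\begin{enumerate}
\item $\lambda\le\bar\lambda$ and $\norm{\mu}_{B^s_{p,\infty}}\le B_1$;
\item if $p<2$, then $\norm{\mu}_{1,\alpha}\le B_2$ and $\norm{\mu}_{p,\alpha'}\le B_3$ for some fixed $\alpha,\alpha'>2\kappa$;
\item the family of jump laws $\mu$ is tight.
\end{enumerate}
Tightness holds for a single law. It also follows, by Markov's inequality, from a uniform bound on a polynomial or logarithmic moment. Put $\bar a=\bar\lambda\bar\Delta$ and
\[
L_p=\begin{cases}
\big(\frac{4\kappa}{\alpha-2\kappa}\big)^{\kappa}\norm{\bK}_{2,\alpha/2},&p<2,\\
\norm{\bK}_2,&p=2,\\
p\norm{\bK}_2,&2<p<\infty,\\
4\sqrt\Xi\,\norm{\bK}_1,&p=\infty,
\end{cases}
\]
\[
M_p=\sup_{\nu\in\cV}\begin{cases}
e^{\bar a(\norm{\mu}_{1,\alpha/2}-1)}\Big(\dfrac{e^{\bar a\norm{\mu}_{1,\alpha}}-1}{e^{\bar a}-1}\Big)^{1/2},&p<2,\\[6pt]
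\norm{\mu}_{p/2}^{1/2},&p\ge2,
\end{cases}
\]
\[
\Gamma=e^{\bar a}\bar\lambda^{1/2}L_pM_p,\qquad V=2e^{\bar a}\Gamma .
\]
These are positive and finite; for $p\ge2$ note that $\norm{\mu}_{p/2}\le\max\{1,\norm{\mu}_p\}$. Their exact values matter only for the comparison with \cite{C}.

The constants in $\lesssim$ and $O(\cdot)$, the terms $o(\cdot)$ and the meaning of ``$T$ large'' may depend on $p,s,K,\cV,\bar\Delta$ and the fixed tuning choices below. They are uniform in $\nu\in\cV$ and in the levels under consideration.

\subsubsection{The estimator}

Let $n_0=\#\{k:Z_k=0\}$ and $\widetilde\varphi_n(\xi)=n_0^{-1}\sum_{k}e^{-\imath\xi Z_k}$. Suppose that $n_0>0$ and that $\widetilde\varphi_n$ has no zero in $I_J$. Let $\Log\widetilde\varphi_n$ be its continuous logarithm on $I_J$ that is real at the origin. The estimator of \cite{C} is
\[
\hat\nu(J)=\one_H\,\tK_J\Big[\big(\Delta^{-1}\Log\widetilde\varphi_n\big)\big|^U\Big],
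\]
where $\one_H=\one_{[-H,H]}$ and $z|^U=z\one_{|z|\le U}+U\one_{|z|>U}$. In all other cases $\hat\nu(J)=0$. We fix any $U=U_T\to\infty$ of at most polynomial growth in $T$. If $p\ge2$, we take $H=\infty$.

\subsection{Asymptotic guarantees for the estimator}

\subsubsection{Minimax-optimality}

\begin{thm}\label{thm:upper}
Let $\cV=\{\nu\}$, $\bar\lambda=\lambda$ and $2^{-Js}=\varepsilon_{\lambda T}$. If $p<2$, let $H=(\lambda T)^{\vartheta}$ with $\frac{s}{\alpha'(2s+1)}<\vartheta<\frac1{4\kappa}$. Then
\[
\E\norm{\hat\nu(J)-\nu}_p\le
\lambda\Big(2e^{2\lambda\bar\Delta}L_pM_p\sqrt{\frac{2^J\Lambda_J}{\lambda T}}+C^{(B)}\norm{\mu}_{B^s_{p,\infty}}2^{-Js}\Big)+o(\varepsilon_{\lambda T}).
\]
\end{thm}

\subsubsection{Adaptation in the minimax sense}

Fix $\eta>0$, with $\eta>1$ if $p=\infty$. Let $\cJ=\{1,\dots,J_{\max}\}$, where $T/\log^\eta T\lesssim2^{J_{\max}}\le T/\log^\eta T$. If $p<2$, use at level $J$ the window
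\begin{equation}\label{eq:H}
H=H_J=(2^{-J}T)^{\theta/2}\,2^{J\theta'},\qquad
\frac1{\alpha'}<\theta\le\frac1{2\kappa},\quad 0\le\theta'\le\frac1{4\kappa}.
\end{equation}
Lepski\u{\i}'s rule is
\[
\hat J=\min\big\{j\in\cJ:\ \norm{\hat\nu(j)-\hat\nu(l)}_p\le\tau\sigma_l\ \text{ for all }l\in\cJ\text{ with }l>j\big\}.
\]
The set always contains $J_{\max}$.

\begin{thm}\label{thm:adapt}
Let $\epsilon>0$ and $\tau>\epsilon+2V$. Then, for $T$ large,
\[
\sup_{\nu\in\cV}\E\norm{\hat\nu(\hat J)-\nu}_p\le
2(\tau+V+\epsilon)\Big(\frac{\bar\lambda C^{(B)}B_1}{\epsilon}\Big)^{1/(2s+1)}\varepsilon_T .
\]
\end{thm}

\begin{rem}[Comparison with \cite{C}]\label{rem:compare}
The classes in Theorems 2.4 and 2.6 of \cite{C} satisfy our assumptions, and the tuning parameters allowed there are allowed here. Indeed, for $p<2$ the former has $\alpha'=\alpha$ and $\vartheta<\frac{1+s-1/p}{2\kappa(2s+1)}<\frac1{4\kappa}$. The latter has $\alpha'>3\kappa$, $\frac1{3\kappa}<\theta<\frac1{2\kappa}$ and $0\le\theta'\le\frac{1-1/p}{2\kappa}$, together with further restrictions on $\theta,\theta',\eta$ that we do not need.

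For $p<\infty$, our $L_p$ is at most that of \cite[Remark~2.5]{C}. The constant $L_\infty$ is left unspecified there, depending only on the kernel, and we supply a value. Our $M_p$ is at most the corresponding constant in \cite[Remarks 2.5 and 2.7]{C}. Thus Theorem~\ref{thm:upper} contains Theorem~2.4 of \cite{C}.

In the notation of \cite[Remark~2.7]{C}, we have $L_pM_p\le C_1^{(MS)}$ and
\[
\max\{1,(C_2^{(MS)})^2\}\ge C_2^{(MS)}\ge6e^{2\bar a}\bar\lambda^{1/2}C_1^{(MS)}\ge3V.
\]
Theorem~2.6 of \cite{C} assumes $\lambda\ge\underline\lambda>0$ and $\tau>\underline\lambda^{-1/2}+\max\{1,(C_2^{(MS)})^2\}$. We may therefore take $\epsilon=\underline\lambda^{-1/2}$. Since $\varepsilon_T=(1+o(1))\underline\lambda^{s/(2s+1)}\varepsilon_{\underline\lambda T}$, our bound is then at most
\[
2\big(\tau\bar\lambda^{1/2}+2\bar\lambda e^{2\bar a}C_1^{(MS)}+1\big)\big(\bar\lambda C^{(B)}B_1\big)^{1/(2s+1)}\varepsilon_{\underline\lambda T}+o(\varepsilon_{\underline\lambda T}),
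\]
which is the conclusion of that theorem.

We have corrected two misprints in reading \cite{C}. The display in its Theorem~2.6 has $B_2$ where its proof gives the Besov radius $B_1$. For $p=\infty$, the display in its Theorem~2.4 omits the logarithm in the variance term, which the text after it states to be of order $\varepsilon_{\lambda T}$.
\end{rem}

\subsection{Control of the stochastic error for arbitrary frequencies}

With $\eta$ as above, call $(J,H)$ \emph{admissible} if $\log T\le2^J\le T/\log^\eta T$ and, when $p<2$, $H^\kappa\le T^{1/4}$. For such pairs $2^{-J}=o(1)$ and $\sigma_J=o(1)$.

\begin{thm}\label{thm:stoch}
For $T$ large, uniformly in $\nu\in\cV$ and in admissible $(J,H)$,
\[
\E\big(\norm{\hat\nu(J)-\one_HK_J\nu}_p-0.9\,V\sigma_J\big)_+\lesssim2^{-J}\sigma_J .
\]
\end{thm}

\section{Proofs}

In all proofs $T$ is large.

\subsection{Preparatory results}\label{sec:prep}

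Write $\widetilde P=e^aP=\delta_0+q$, where $q=\sum_{i\ge1}a^i\mu^{*i}/i!$. The convolution inverse of $\widetilde P$ is $D=\sum_{i\ge0}(-a)^i\mu^{*i}/i!$, and $\FT D=e^{-\Delta\FT\nu}$. Define
\[
W_k=D*\delta_{Z_k}-\one_{\{Z_k=0\}}\delta_0,\qquad S=\sum_{k=1}^nW_k .
\]
The $W_k$ are i.i.d. They are centred, because $D*P=e^{-a}\delta_0$ and $\Pr(Z_k=0)=e^{-a}$. From $\FT S(\xi)=e^{-\Delta\FT\nu(\xi)}\sum_ke^{-\imath\xi Z_k}-n_0$ we get
\begin{equation}\label{eq:identity}
n_0=ne^{-a}-\FT S(0)\qquad\text{and, if $n_0>0$,}\qquad
\widetilde\varphi_n=e^{\Delta\FT\nu}\Big(1+\frac{\FT S}{n_0}\Big).
\end{equation}
Comparing the series term by term gives $|W_k|\le\overline W_k:=\widetilde P*\delta_{Z_k}-\one_{\{Z_k=0\}}\delta_0$. The positive measure $\overline W_k$ has mass at most $e^{\bar a}$, and
\begin{equation}\label{eq:rho}
\rho:=n\E\overline W_1=ne^{-a}\sum_{i\ge1}\frac{(2a)^i}{i!}\mu^{*i},\qquad
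\norm{\rho}_1+\norm{\rho}_p\lesssim na\lesssim T .
\end{equation}
This is why $T$, and not $n$, acts as the sample size.

The next lemma gives simple forms of the inequalities of Bernstein and Rosenthal.

\begin{lem}\label{lem:scalar}
Let $F$ be a finite sum of independent centred real random variables, each bounded in modulus by $m>0$, and let $\Var F\le v$. Then
\[
\E e^{tF}\le e^{t^2v}\quad(|t|\le1/m),\qquad
\E|F|^r\le r^r\,v\max\{v,m^2\}^{r/2-1}\quad(r\ge2).
\]
\end{lem}

\begin{proof}
The first bound follows from $e^x\le1+x+x^2$ for $|x|\le1$. For the second, note that $x^{r/2}\le\sinh(rx/2)$ for $x\ge0$. Indeed, the left side is at most $x$ if $x\le1$, and at most $e^{r(x-1)/2}\le e^{rx/2-1}\le\sinh(rx/2)$ if $x\ge1$. Squaring gives $(|y|/r)^r\le(\cosh y-1)/2$ for all real $y$. With $y=tF$ and $t=\max\{v,m^2\}^{-1/2}$ we obtain
$\E|F|^r\le(r/t)^r(e^{t^2v}-1)/2\le(r/t)^rt^2v$.
\end{proof}

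Let $\av{f}=\big(|I_J|^{-1}\int_{I_J}|f|^2\big)^{1/2}$ be the quadratic mean of $f$ over $I_J$.

\begin{lem}\label{lem:fourier}
Uniformly in admissible $(J,H)$ and bounded $f$,
\[
\norm{\one_H\tK_Jf}_p\le o\big(T\sigma_J/\log T\big)\av{f}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:tK}, Plancherel's theorem gives $\norm{\tK_Jf}_2\lesssim2^{J/2}\av f$, and the Cauchy--Schwarz inequality gives $\norm{\tK_Jf}_\infty\lesssim2^J\av f$. By H\"older's inequality, $\norm{\one_H\tK_Jf}_p\lesssim N\av f$, where $N=H^\kappa2^{J/2}$ for $p<2$ and $N=2^{J(1-1/p)}$ for $p\ge2$. The ratio $N\log T/(T\sigma_J)$ is at most $T^{-1/4}\log T$ for $p<2$, at most $T^{-1/p}\log T$ for $2\le p<\infty$, and at most $\sigma_J$ for $p=\infty$.
\end{proof}

Finally, \eqref{eq:approx} bounds the bias:
\begin{equation}\label{eq:bias}
\norm{\one_HK_J\nu-\nu}_p\le\lambda C^{(B)}\norm{\mu}_{B^s_{p,\infty}}2^{-Js}+\lambda B_3H^{-\alpha'},
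\end{equation}
where the last term is absent for $p\ge2$.

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:pf1}

The pair $(J,H)$ is admissible, so Theorem~\ref{thm:stoch} gives $\E\norm{\hat\nu(J)-\one_HK_J\nu}_p\le V\sigma_J$. Add \eqref{eq:bias}, in which $H^{-\alpha'}=o(\varepsilon_{\lambda T})$ when $p<2$. \qed

\subsection{Proof of Theorem \ref{thm:adapt}}\label{sec:pf2}

Put $b=\bar\lambda C^{(B)}B_1$ and $u=1/(2s+1)$. Let $j$ be the least positive integer with $b2^{-js}\le\epsilon\sigma_j$. Then $j/\log_2T\to u\in(0,1)$, so $j\in\cJ$.

Every level $l\in\cJ$ with $l\ge j$ is admissible, because \eqref{eq:H} gives $H_l^\kappa\le(2^{-l}T)^{1/4}2^{l/4}=T^{1/4}$ when $p<2$. In that case it also gives $H_l^{-\alpha'}\le\sigma_l^{\alpha'\theta}=o(\sigma_l)$. Write $d_l=\norm{\hat\nu(l)-\nu}_p$ and
\[
X=\max_{j\le l\le J_{\max}}(d_l-\epsilon\sigma_j-V\sigma_l)_+ .
\]
By \eqref{eq:bias} and Theorem~\ref{thm:stoch},
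\begin{equation}\label{eq:EX}
\E X\lesssim\sum_{l\in\cJ}2^{-l}\sigma_l\lesssim\sqrt{\frac{\log T}T}=o(\varepsilon_T).
\end{equation}
We claim that, for every outcome,
\begin{equation}\label{eq:pathwise}
d_{\hat J}\le(\tau+V+\epsilon)\sigma_j+\Big(1+\frac{2V}{\tau-\epsilon-2V}\Big)X .
\end{equation}
Note that $\sqrt2\le\sigma_{l+1}/\sigma_l\le2$. There are three cases.
\begin{itemize}
\item If $\hat J\le j$, then $d_{\hat J}\le\tau\sigma_j+d_j\le(\tau+V+\epsilon)\sigma_j+X$.
\item If $\hat J=j+1$, then $d_{\hat J}\le(\epsilon+2V)\sigma_j+X\le\tau\sigma_j+X$.
\item If $\hat J\ge j+2$, then the level $\hat J-1$ was rejected. So, for some $l\ge\hat J$,
\[
\tau\sigma_l<d_{\hat J-1}+d_l\le2\epsilon\sigma_j+2V\sigma_l+2X\le(\epsilon+2V)\sigma_l+2X .
\]
Hence $\sigma_{\hat J}\le\sigma_l\le2X/(\tau-\epsilon-2V)$. Insert this in $d_{\hat J}\le\epsilon\sigma_j+V\sigma_{\hat J}+X$.
\end{itemize}
This proves \eqref{eq:pathwise}. It remains to bound $\sigma_j$. Minimality of $j$ gives $\epsilon\sigma_{j-1}<b2^{-(j-1)s}$, that is,
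\[
\sigma_{j-1}<(b/\epsilon)^u(\Lambda_{j-1}/T)^{su}.
\]
If $p=\infty$, then $(\Lambda_{j-1}/\log T)^{su}\to(1+u/\log2)^{su}\le e^{1/(8\log2)}<1.2$, since $su^2\le1/8$. For every $p$ we have $\sigma_j/\sigma_{j-1}\to\sqrt2$. Thus $\sigma_j\le1.8\,(b/\epsilon)^u\varepsilon_T$. Take expectations in \eqref{eq:pathwise} and use \eqref{eq:EX}. \qed

\subsection{Proof of Theorem \ref{thm:stoch}}\label{sec:pf3}

Let $(J,H)$ be admissible. We treat the linear term first, then the event on which the logarithm can be expanded, and finally the remainder.

\begin{prop}\label{prop:linear}
$\E\big(T^{-1}\norm{K_JS}_p-1.1\,\Gamma\sigma_J\big)_+\lesssim2^{-J}\sigma_J$.
\end{prop}

\begin{proof}
\emph{Step 1: the variance.} This step uses only Condition~2. Put $f_k=K_JW_k$ and $F=\sum_kf_k$, and let $v(x)=n\E f_1(x)^2$ and $w(x)=n\E|f_1(x)|$. Set $m=e^{\bar a}2^J\sup\bK$. Since $|f_k|\le\bK_J*\overline W_k$, \eqref{eq:rho} gives
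\begin{equation}\label{eq:crude}
|f_k|\le m,\qquad\norm{f_k}_1\lesssim1,\qquad v\le mw,\qquad\norm w_1+\norm w_p\lesssim T .
\end{equation}
We also need the following bound, with $\ell=L_p$ for $p<2$ and $\ell=\norm{\bK}_2$ for $p\ge2$:
\begin{equation}\label{eq:sharp}
\norm{\sqrt v}_p\le\big(e^{\bar a}\bar\lambda^{1/2}\ell M_p+o(1)\big)\sqrt{T2^J}.
\end{equation}
Let $h=\bK_J*\widetilde P$, and let $g=q/(e^a-1)$ be the density of $Z_1$ given $Z_1\ne0$. We have $|f_1|\le h(\cdot-Z_1)$ if $Z_1\ne0$, and $|f_1|\le\bK_J*q$ otherwise. As $n\Pr(Z_1\ne0)\le\lambda T$,
\[
\sqrt v\le\sqrt{\lambda T\,(h^2*g)}+\sqrt n\,\bK_J*q .
\]
The last term has $L^p$ norm $O(a\sqrt n)=O(\sqrt T)=o(\sqrt{T2^J})$. For $p\ge2$, Young's inequality gives
\[
\norm{\sqrt{h^2*g}}_p\le\norm h_2\norm g_{p/2}^{1/2}\le e^a2^{J/2}\norm{\bK}_2\norm\mu_{p/2}^{1/2}.
\]
For $p<2$, H\"older's inequality and the weighted Young inequality give
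\[
\norm{\sqrt{h^2*g}}_p\le\norm{(1+|\cdot|)^{-\alpha/2}}_{1/\kappa}\norm h_{2,\alpha/2}\norm g_{1,\alpha}^{1/2}
\le2^{J/2}L_p\,e^{a\norm\mu_{1,\alpha/2}}\Big(\frac{e^{a\norm\mu_{1,\alpha}}-1}{e^a-1}\Big)^{1/2}.
\]
The right side increases with $a$, by convexity of $y\mapsto y^{\norm\mu_{1,\alpha}}$. This proves \eqref{eq:sharp}.

\smallskip
\emph{Step 2: $p<\infty$.} Let $\Phi=\norm F_p^p/(T2^J)^{p/2}$. If $p\le2$, then $\E|F|^p\le v^{p/2}$ pointwise. If $p>2$, Lemma~\ref{lem:scalar} gives $\E|F|^p\le p^p(v^{p/2}+m^{p-2}v)$, and by \eqref{eq:crude}
\[
m^{p-2}\norm v_1\lesssim T2^{J(p-1)}=(T2^J)^{p/2}\sigma_J^{p-2}=o\big((T2^J)^{p/2}\big).
\]
In both cases \eqref{eq:sharp} yields $\E\Phi\le\Gamma^p+o(1)$.

We now use the Efron--Stein inequality \cite[Theorem~3.1]{BLM}: if $\Psi$ and $\Psi_1,\dots,\Psi_n$ are square-integrable functions of the independent $Z_1,\dots,Z_n$, and $\Psi_k$ does not depend on $Z_k$, then $\Var\Psi\le\sum_k\E(\Psi-\Psi_k)^2$. Put $F_k=F-f_k$. By the mean value theorem and the Cauchy--Schwarz inequality,
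\[
\big(\norm F_p^p-\norm{F_k}_p^p\big)^2\le p^2\Big(\int|f_k|(|F_k|+m)^{p-1}\Big)^2
\le p^2\norm{f_k}_1\int|f_k|(|F_k|+m)^{2p-2}.
\]
Here $f_k$ and $F_k$ are independent. Moreover, $\E(|F_k|+m)^{2p-2}\lesssim(v+m^2)^{p-1}$, by Lemma~\ref{lem:scalar} if $p\ge2$ and by Jensen's inequality if $p<2$. Using \eqref{eq:crude} and $2^J\le T$, we get
\[
\Var\big(\norm F_p^p\big)\lesssim\int w\,(mw+m^2)^{p-1}\lesssim m^{p-1}T^p+m^{2p-2}T\lesssim2^{-J}(T2^J)^p .
\]
So $\Var\Phi\lesssim2^{-J}$. Whenever $\Phi\ge(1.1\,\Gamma)^p$, we have $\Phi-\E\Phi\gtrsim\Phi\gtrsim1$. Therefore
\[
\E(\Phi^{1/p}-1.1\,\Gamma)_+\lesssim\E(\Phi-\E\Phi)^2\lesssim2^{-J}.
\]
Multiplying by $\sigma_J$ gives the claim.

\smallskip
\emph{Step 3: $p=\infty$.} Choose a real even Schwartz function $\chi$ with $\one_{[-\Xi,\Xi]}\le\FT\chi\le\one_{[-2\Xi,2\Xi]}$. Then $\norm\chi_2^2\le2\Xi/\pi<\Xi$. Put $\chi_J=2^J\chi(2^J\cdot)$, and now let $F=\chi_J*S$. By \eqref{eq:tK}, $K_JS=K_JF$, so $\norm{K_JS}_\infty\le\norm{\bK}_1\norm F_\infty$. Step~1, applied to the kernel $\chi(x-y)$ with envelope $|\chi|$, shows that the variance $v$ of $F$ satisfies
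\[
\norm v_\infty\le\bar v:=\gamma^2T2^J,\qquad\norm v_1\lesssim\bar v,\qquad\text{where }\gamma=e^{\bar a}(\bar\lambda\Xi)^{1/2}M_\infty .
\]
Since $F=\chi_{J+1}*F$, we have $\norm{F'}_\infty\lesssim2^J\norm F_\infty$. Hence $|F|\ge\norm F_\infty/2$ on an interval of length $\gtrsim2^{-J}$. Take $t=\sqrt{\Lambda_J/\bar v}$. Then $tm\lesssim\sigma_J=o(1)$, so Lemma~\ref{lem:scalar} applies and
\[
\E\cosh\big(t\norm F_\infty/2\big)-1\lesssim2^J\int\big(\E\cosh(tF)-1\big)
\le2^J\int\big(e^{t^2v}-1\big)\le2^Je^{\Lambda_J}\frac{\norm v_1}{\bar v}.
\]
The last step uses convexity of the exponential. As $y_+\le e^y$, it follows that
\[
\E\big(t\norm F_\infty/2-2\Lambda_J\big)_+\lesssim2^Je^{-\Lambda_J}\le T^{-1}\le2^{-J}.
\]
Multiply by $2\norm{\bK}_1/(tT)$, and use $\Lambda_J/(tT)=\gamma\sigma_J$ and $4\norm{\bK}_1\gamma=\Gamma$.
\end{proof}

Let $\delta=e^{-\bar a}/(3\bar\Delta)$ and
\[
G=\Big\{\sup_{|\xi|\le\Xi T}|\FT S(\xi)|\le\delta T\Big\}.
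\]

\begin{lem}\label{lem:G}
There are constants $C_0,c>0$ such that $\Pr(G^c)\lesssim T^2e^{-cT}$ and
\begin{equation}\label{eq:mgf}
\E e^{t|\FT S(\xi)|}\le4e^{C_0t^2T}\qquad\text{for all }\xi\in\R\text{ and }0\le t\le e^{-\bar a}/2 .
\end{equation}
\end{lem}

\begin{proof}
The real and imaginary parts of $\FT S(\xi)$ are sums of independent centred variables bounded by $e^{\bar a}$. Their variances are at most $e^{\bar a}\norm\rho_1\lesssim T$. Lemma~\ref{lem:scalar} and the inequality $e^{t|z|}\le2\cosh(2t\operatorname{Re}z)+2\cosh(2t\operatorname{Im}z)$ give \eqref{eq:mgf}.

Let $\omega(x)=\min\{2,|x|/T\}$. If $|\xi-\xi'|\le1/T$, then
\[
|\FT S(\xi)-\FT S(\xi')|\le\Theta:=\sum_k\overline W_k\omega .
\]
As $\omega$ is subadditive, $\mu^{*i}\omega\le i\,\mu\omega$. By \eqref{eq:rho} and tightness, $\E\Theta=\rho\omega\lesssim T\mu\omega=o(T)$. The summands of $\Theta$ are independent and lie in $[0,2e^{\bar a}]$, so $\Var\Theta\le2e^{\bar a}\E\Theta\lesssim T$.

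Apply the exponential Markov inequality with a small fixed $t$, using Lemma~\ref{lem:scalar} for $\Theta-\E\Theta$ and \eqref{eq:mgf} for $\FT S(\xi)$. Each of the events $\{\Theta>\delta T/2\}$ and $\{|\FT S(\xi)|>\delta T/2\}$ then has probability at most $4e^{-cT}$. A union bound over a grid of $[-\Xi T,\Xi T]$ with mesh $1/T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stoch}]
Lemma~\ref{lem:fourier} shows that $\norm{\hat\nu(J)-\one_HK_J\nu}_p\lesssim TU$ for every outcome. By Lemma~\ref{lem:G}, the event $G^c$ therefore contributes $O(1/T)$ to the expectation, and $1/T\le2^{-J}\sigma_J$.

Now work on $G$. Since $\delta T\le ne^{-a}/3$, \eqref{eq:identity} gives $n/n_0\le\frac32e^{\bar a}$. Thus $z=\FT S/n_0$ satisfies $|z|\le\Delta/(2\bar\Delta)\le1/2$ on $I_J$. By \eqref{eq:identity} again, $\widetilde\varphi_n$ has no zero in $I_J$, and with the principal logarithm
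\[
\Delta^{-1}\Log\widetilde\varphi_n=\FT\nu+\Delta^{-1}\log(1+z)=\FT\nu+\frac n{n_0}\frac{\FT S}T+R,
\qquad|R|\le\frac{|z|^2}\Delta\lesssim\frac{|\FT S|^2}{T^2}.
\]
This function has modulus at most $\bar\lambda+1/\bar\Delta\le U$, so the truncation has no effect. Put $\zeta=|\FT S|^2/(T\log T)$. By \eqref{eq:tK} and Lemma~\ref{lem:fourier},
\begin{equation}\label{eq:split}
\norm{\hat\nu(J)-\one_HK_J\nu}_p\le\tfrac32e^{\bar a}\,T^{-1}\norm{K_JS}_p+o(\sigma_J)\av\zeta\qquad\text{on }G,
\end{equation}
where the factor $o(\sigma_J)$ is deterministic.

Taking $t=\sqrt{(\log T)/T}$ in \eqref{eq:mgf} gives $\E T^{\sqrt{\zeta(\xi)}}\le4T^{C_0}$ for each $\xi$. Let $A=C_0+2$. Where $\zeta>A^2$, we have $\zeta^2\lesssim e^{\sqrt\zeta-A}\le T^{\sqrt\zeta-A}$. So $\E[\zeta^2\one_{\zeta>A^2}]\lesssim T^{-2}$, uniformly in $\xi$. The triangle inequality, Jensen's inequality and Fubini's theorem yield
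\[
\E\big(\av\zeta-A^2\big)_+\le\E\av{\zeta\one_{\zeta>A^2}}\lesssim T^{-1}\le2^{-J}.
\]
Insert this bound and Proposition~\ref{prop:linear} in \eqref{eq:split}. The theorem follows, because
\[
\tfrac32e^{\bar a}\cdot1.1\,\Gamma+o(1)A^2=0.825\,V+o(1)\le0.9\,V .\qedhere
\]
\end{proof}

\end{document}
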